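\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cDH}{c_{\mathrm{DH}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\image}{Im}

\title[Symplectic circle actions on 4-manifolds]{A short proof of the classification of symplectic non-Hamiltonian circle actions on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henigman classified symplectic non-Hamiltonian circle actions with a discrete group of periods on compact connected 4-manifolds, in terms of seven invariants. We give a short proof of both the existence and the uniqueness theorem. We cut the manifold along one level set of a circle-valued Hamiltonian and study the gluing map, which is an automorphism of a Seifert 3-manifold. The theory of complexity one spaces is not used, and all the symplectic forms come from a single formula. We also show that, in the definition of the last invariant, the additive constant of the Hamiltonian has to be left free.
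\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an effective action of the circle $S^1\cong\R/2\pi\Z$ on a compact connected symplectic four-manifold $(M,\omega)$, with generating vector field $X$. The action is \textbf{symplectic} when $\iota_X\omega$ is closed, and \textbf{Hamiltonian} when $\iota_X\omega$ is exact.

The Hamiltonian actions were classified by Karshon~\cite{Kar}, and Karshon and Tolman \cite{KT01,KT03} developed the corresponding theory of complexity one spaces in all dimensions. For non-Hamiltonian actions, McDuff~\cite{McD} introduced circle-valued Hamiltonians and showed that in dimension four there are no fixed points. Henigman~\cite{Hen} classified the non-Hamiltonian actions for which the periods of $\iota_X\omega$ form a discrete group.

The proof in~\cite{Hen} works with the singular quotient $M/S^1$. It replaces the quotient by a smooth painted surface bundle, through a chain of isomorphisms between the \v{C}ech cohomologies of seven sheaves of groupoids, adapted from~\cite{KT03}. To return to $M$, it uses the classification of circle actions over a given quotient and compares the fundamental groups of the homeomorphism and diffeomorphism groups of a marked surface. Existence is obtained by gluing, with a strengthening of the local uniqueness theorem of~\cite{KT01}.

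In this paper, we prove the classification without these tools. The argument has three steps.
\begin{enumerate}
\item We write $M$ itself as the mapping torus of an automorphism $\phi$ of one level set. After an isotopy, $\phi$ is also an automorphism of an ordinary principal circle bundle over a surface. Once the mapping class of the surface is fixed, $\phi$ can only be changed by a gauge transformation, up to isotopy.
\item A gauge transformation changes the characteristic class of the action in an explicit way. The Poincar\'e dual of this class is carried by the union of one reduced space and the set of non-free orbits. So when we are given a homeomorphism between two quotients, we only have to smooth it on one reduced space.
\item We write down the symplectic forms directly, in Equation~\eqref{eq:form}. The choice of a primitive in this formula accounts for all the values of the last invariant.
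\end{enumerate}
Apart from textbook topology, we use McDuff's theorem on fixed points, Koszul's theorem on basic forms, and two classical facts about mapping class groups. They are stated in Section~\ref{sec:prelim}, and all of them are also used in~\cite{Hen}.

The invariants and the classification are due to Henigman, and several of our ingredients have earlier sources. For free actions, mapping tori were used by Fern\'andez, Gray and Morgan~\cite{FGM} and by Kotschick~\cite{Kot}, and were suggested as a route to a classification by Ginzburg~\cite{Gin}. Equation~\eqref{eq:form} is a variant of these constructions, which go back to Thurston~\cite{Thu}. Bowden~\cite{Bow} constructed invariant symplectic forms for non-free actions by passing to finite covers. The replacement of non-free orbits by free ones is Fintushel's~\cite{Fin}. Proposition~\ref{prop:lift} is an equivariant form of the classical description of the fiber-preserving mapping classes of a Seifert manifold; see~\cite[\S25]{Joh}, and~\cite{CT} for circle bundles. The Moser argument is that of~\cite[Section~3]{KT01} and~\cite[Section~5]{Hen}; see also~\cite{HW}. For another use of the Seifert structure of the level sets, see~\cite[Appendix~C]{HK}.

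\section{Definitions and main results}\label{sec:main}

In this section, we recall the invariants of~\cite{Hen}, state the two theorems, and deduce them from the results of the later sections.

By a \textbf{space} we mean a compact connected symplectic four-manifold $(M,\omega)$ with an effective symplectic non-Hamiltonian circle action whose \textbf{group of periods}
\[
P:=\Big\{\int_\gamma\iota_X\omega \ \Big|\ \gamma\in H_1(M,\Z)\Big\}
\]
is discrete. We write $P=\tau\Z$ with $\tau>0$. A \textbf{circle-valued Hamiltonian} is a map $\Phi:M\to\R/P$ with $\iota_X\omega=-d\Phi$. It exists and is unique up to a constant. A \textbf{$\Phi$-$T$-diffeomorphism} from $(M,\Phi)$ to $(M',\Phi')$ is an orientation-preserving equivariant diffeomorphism $\Psi$ with $\Phi'\circ\Psi=\Phi$. This notion does not require symplectic forms.

We regard $S^1$ as the group of unit complex numbers, and $\Z_n$ as a subgroup. A \textbf{label} is a pair $(n,a)$ of coprime integers with $0<a<n$. It defines the oriented model
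\[
V_{n,a}:=(S^1\times\C)\big/\big((s,z)\sim(\mu^as,\mu z)\text{ for }\mu\in\Z_n\big),
\]
on which the circle acts through the first factor. Near a non-free orbit, a level set of $\Phi$ is isomorphic to exactly one such model. The stabilizer $\Z_n$ acts on the symplectic slice with the weight $w$ given by $aw\equiv-1 \pmod n$. Thus the label and the isotropy representation determine each other.

A \textbf{labeled surface} is a closed connected oriented surface $\Sigma$ with finitely many points that carry labels. A \textbf{labeled homeomorphism} preserves the orientation and restricts to a label-preserving bijection of these points. Isotopies are taken through labeled homeomorphisms, and $\mcg(\Sigma)$ is the group of isotopy classes.

Each reduced space $\Phi^{-1}(t)/S^1$ is a labeled surface. Its genus is the \textbf{genus invariant}, its unordered list of labels $(n_1,a_1),\dots,(n_k,a_k)$ is the \textbf{isotropy data invariant}, and its area is the \textbf{Duistermaat--Heckman constant} $\cDH$. With this normalization, $M$ has volume $2\pi\tau\cDH$.

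The mapping torus of a homeomorphism $f:W\to W$ is
\[
W_f:=(W\times\R)\big/\big((x,t)\sim(f(x),t+\tau)\big),
\]
with the projection $t:W_f\to\R/P$. A homeomorphism between two bundles of labeled surfaces over $\R/P$ is \textbf{fibered} if it commutes with the projections and is a labeled homeomorphism on every fiber. There is a fibered homeomorphism $M/S^1\to\Sigma_f$ for some labeled homeomorphism $f$ of $\Sigma$. The conjugacy class of $[f]$ in $\mcg(\Sigma)$ is the \textbf{monodromy invariant}.

Let $L\subset M/S^1$ be the set of non-free orbits. Let $\Delta$ be a small disc in a reduced space, around a point with label $(n,a)$. Its preimage in $M$ is a solid torus. Call a section of $M$ over $\partial\Delta$ \textbf{distinguished} if, in this solid torus, it is homologous to $a$ times the non-free orbit. Extend the principal bundle over $(M/S^1)\setminus L$ to a principal bundle over $M/S^1$ in which the distinguished sections extend over their discs. The Chern class $c\in H^2(M/S^1,\Z)$ of the extension is the \textbf{Fintushel class}; see~\cite[Section~9]{Fin} and~\cite[Section~10]{Hen}. Two spaces have the same \textbf{fibration invariant} if some fibered homeomorphism $F:M/S^1\to M'/S^1$ satisfies $F^*c'=c$. A class $A\in H^2(\Sigma_f,\Z)$ \textbf{represents} the fibration invariant if some fibered homeomorphism $M/S^1\to\Sigma_f$ pulls $A$ back to $c$.

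With coefficients in $\Z$ or in $\R$, the Mayer--Vietoris sequence gives the exact sequence
\begin{equation}\label{eq:wang}
H^1(\Sigma)\xrightarrow{\,f^*-\id\,}H^1(\Sigma)\xrightarrow{\ \delta\ }H^2(\Sigma_f)\xrightarrow{\ p\ }H^2(\Sigma)\to0,
\end{equation}
where $p$ is the restriction to a fiber. We identify $H^2(\Sigma,\Z)$ with $\Z$. When $\sum_j a_j/n_j$ is an integer, we set
\[
b:=-\sum_{j=1}^k\frac{a_j}{n_j},\qquad \mathcal H:=p^{-1}(b)\subset H^2(\Sigma_f,\Z).
\]

\begin{proposition}\label{prop:invariants}
The six invariants above are well defined and independent of the choice of $\Phi$. For every space, $\sum_j a_j/n_j$ is an integer and the fibration invariant is represented by an element of $\mathcal H$.
\end{proposition}

We prove Proposition~\ref{prop:invariants} in Section~\ref{sec:fibration}.

Finally, suppose that two spaces share these six invariants. For a $\Phi$-$T$-diffeomorphism $\Psi:(M,\Phi)\to(M',\Phi')$, the form $\Psi^*\omega'-\omega$ is closed and basic, so it has a class $[\Psi^*\omega'-\omega]_{\red}\in H^2(M/S^1,\R)$. If this class vanishes for some $\Psi$, the spaces have the same \textbf{de Rham invariant relative to $\Phi$ and $\Phi'$}. They have the same \textbf{de Rham invariant} if this holds for some choice of $\Phi$ and $\Phi'$.

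\begin{theorem}[Existence Theorem]\label{thm:existence}
Let $P\subset\R$ be a non-trivial discrete subgroup and let $\cDH>0$. Let $\Sigma$ be a labeled surface of genus $g\ge0$, with labels $(n_1,a_1),\dots,(n_k,a_k)$ such that $\sum_j a_j/n_j\in\Z$. Let $[f]\in\mcg(\Sigma)$ and $A\in\mathcal H$.

Then there is a space $(M,\omega)$ with this group of periods, Duistermaat--Heckman constant, genus and isotropy data, whose monodromy invariant is the conjugacy class of $[f]$ and whose fibration invariant is represented by $A$.

Moreover, for each $B\in H^1(\Sigma,\R)/\image(f^*-\id)$ there is an invariant symplectic form $\omega'$ on $M$ with the same six invariants and with $[\omega'-\omega]_{\red}=\delta(B)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:realize} gives a mapping torus $M=Y_\phi$ over $\R/P$ with the required genus, labels, monodromy and Fintushel class, whose fiber $Y$ has Euler number zero. Lemma~\ref{lem:forms} gives the forms $\omega$ and $\omega'$ on it.
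\end{proof}

\begin{theorem}[Uniqueness Theorem]\label{thm:uniqueness}
Let $(M,\omega)$ and $(M',\omega')$ be spaces, with circle-valued Hamiltonians $\Phi$ and $\Phi'$.
\begin{enumerate}
\item They are $\Phi$-$T$-diffeomorphic if and only if their groups of periods and their genus, isotropy data, monodromy and fibration invariants agree.
\item There is an equivariant symplectomorphism that pulls $\Phi'$ back to $\Phi$ if and only if the first six invariants agree and the de Rham invariants agree relative to $\Phi$ and $\Phi'$.
\item They are equivariantly symplectomorphic if and only if all seven invariants agree.
\end{enumerate}
\end{theorem}

\begin{proof}
The invariants in (1) are defined in terms of the action, the orientation and $\Phi$, so $\Phi$-$T$-diffeomorphisms preserve them. The converse is Proposition~\ref{prop:fibration}.

A symplectomorphism $\Psi$ as in (2) is a $\Phi$-$T$-diffeomorphism with $\Psi^*\omega'-\omega=0$, so it matches all the invariants. The converse is Lemma~\ref{lem:moser}.

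An equivariant symplectomorphism pulls $\Phi'$ back to some circle-valued Hamiltonian. Hence (3) follows from (2) and Proposition~\ref{prop:invariants}.
\end{proof}

\begin{remark}\label{rem:constant}
In~\cite[Section~11]{Hen}, the de Rham invariant is defined relative to fixed Hamiltonians, and part (2) is the classification in that setting. The constants are then removed using a statement in~\cite[Section~5]{Hen}, that every translation of $\Phi$ is induced by an equivariant symplectomorphism. Appendix~\ref{app:example} gives a counterexample to that statement. With fixed Hamiltonians, the ``only if'' direction of part (3) would fail, and this is why we leave the constants free.
\end{remark}

\begin{remark}
In~\cite{Hen}, the pair $(n,a)$ denotes both the slice representation and the Seifert invariant of an orbit. The integrality condition and the formula for $b$ concern the Seifert invariant, so we use it as the label.
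\end{remark}

\subsection{Outline}
Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:torus}, we present a space as a mapping torus, and in Section~\ref{sec:seifert} we describe the possible gluing maps. In Section~\ref{sec:fibration}, we show that the fibration invariant determines the mapping torus. In Section~\ref{sec:construction}, we construct the spaces, and in Section~\ref{sec:derham} we apply Moser's trick. Appendix~\ref{app:example} contains the example for Remark~\ref{rem:constant}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix conventions and state the known results on which the proof relies.

\begin{theorem}[{McDuff \cite[Proposition~2]{McD}}]\label{thm:mcduff}
A symplectic circle action with a fixed point on a compact connected symplectic four-manifold is Hamiltonian.
\end{theorem}

\subsection{Basic forms and Seifert manifolds}
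A form $\eta$ on a compact $S^1$-manifold is \textbf{basic} if it is invariant and $\iota_X\eta=0$. By Koszul's theorem~\cite{Kos}, the cohomology of the complex of basic forms is naturally isomorphic to the real cohomology of the quotient. A \textbf{connection} is an invariant one-form $\alpha$ with $\alpha(X)=1$. When there are no fixed points, connections exist and can be patched by invariant partitions of unity. The form $d\alpha$ is basic, and so is the difference of two connections.

A \textbf{Seifert manifold} will mean a closed connected oriented three-manifold $Y$ with an effective circle action that has no fixed points. An \textbf{isomorphism} of Seifert manifolds is an orientation-preserving equivariant diffeomorphism, and isotopies are smooth paths of isomorphisms.

Each stabilizer acts on its two-dimensional slice effectively and by rotations. By the slice theorem, there are finitely many non-free orbits, and they have disjoint oriented equivariant charts onto the subsets $\{|z|<1\}$ of the models $V_{n_j,a_j}$. We fix such charts on every Seifert manifold. The quotient $\Sigma=Y/S^1$ is then a smooth labeled surface, with the oriented coordinate $\zeta=z^{n_j}$ at the $j$-th labeled point.

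For a basic two-form $\eta$ on $Y$, put $\int_\Sigma\eta:=\frac1{2\pi}\int_Y\alpha\wedge\eta$. This is the integral of the induced form over the complement of the labeled points. Since basic three-forms vanish, $\eta$ is closed, and by Stokes' theorem the integral depends only on its basic class. The integral is non-zero for $\eta=\iota_X\nu$, where $\nu$ is an invariant volume form. As $H^2(\Sigma,\R)\cong\R$, Koszul's theorem gives
\begin{equation}\label{eq:exact}
\int_\Sigma\eta=0\quad\Longleftrightarrow\quad\eta=d\lambda\ \text{ for a basic one-form }\lambda.
\end{equation}
In particular, the \textbf{Euler number} $e(Y):=\frac1{2\pi}\int_\Sigma d\alpha$ is independent of $\alpha$, and it vanishes exactly when $Y$ has a closed connection. Principal circle bundles over $\Sigma$ are classified by their Chern number, or degree, which in this convention is $-e$.

\subsection{Mapping tori}
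A map $W_f\to W'_{f'}$ over $\R/P$ is a path of maps $F_t:W\to W'$, for $t\in[0,\tau]$, such that
\begin{equation}\label{eq:path}
F_\tau\circ f=f'\circ F_0 .
\end{equation}
We use two special cases.
\begin{itemize}
\item[(M1)] A constant path $h$ identifies $W_f$ with $W'_{hfh^{-1}}$.
\item[(M2)] If $f$ and $f'$ are isotopic, a path from $\id$ to $f'f^{-1}$ that is constant near its ends identifies $W_f$ with $W_{f'}$. This identification is the identity on the fiber over $0$.
\end{itemize}
For labeled surfaces these maps are fibered homeomorphisms. For Seifert manifolds they are $\Phi$-$T$-diffeomorphisms, where we take $\Phi=t$ and orient a mapping torus by $dt$ followed by the fiber.

Recall that $H^1(\Sigma,\Z)$ is the group of homotopy classes of maps $u:\Sigma\to S^1$. The class $\delta[u]$ in~\eqref{eq:wang} is the Chern class of the bundle
\begin{equation}\label{eq:clutch}
Q_u:=(S^1\times\Sigma\times\R)\big/\big((s,x,t)\sim(u(x)s,f(x),t+\tau)\big)
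\end{equation}
over $\Sigma_f$. This fixes the sign of $\delta$, on which none of our statements depend.

\subsection{Surfaces}
Let $S$ be a compact connected oriented surface, possibly with boundary. Let $\mcg(S,\partial S)$ be the group of orientation-preserving homeomorphisms that fix $\partial S$ pointwise, modulo isotopy relative to $\partial S$. We use two classical facts.
\begin{itemize}
\item[(S1)] Every class in $\mcg(S,\partial S)$ contains a diffeomorphism that is the identity near $\partial S$. Two such diffeomorphisms in the same class are joined by a smooth isotopy that is the identity near $\partial S$. See~\cite[Sections~1.4 and~2.1]{FM} and~\cite{EE,ES}. The passage from ``on $\partial S$'' to ``near $\partial S$'' is the uniqueness of collars.
\item[(S2)] Cap every boundary circle by a disc with one marked point. Extension by the identity maps $\mcg(S,\partial S)$ onto the group of mapping classes that fix each marked point. The kernel is generated by the Dehn twists about the boundary circles. This is~\cite[Proposition~3.19]{FM}, applied once for each circle.
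\end{itemize}

Consider smooth labeled surfaces with an oriented coordinate $\zeta$ centered at each labeled point. A labeled diffeomorphism is \textbf{standard} if it is $\zeta\mapsto\zeta$ near each labeled point.

\begin{lemma}\label{lem:surface}
\leavevmode
\begin{enumerate}
\item Every labeled homeomorphism $h:\Sigma\to\Sigma'$ is isotopic to a standard diffeomorphism.
\item Let $h:\Sigma\to\Sigma$ be standard and trivial in $\mcg(\Sigma)$. Then there is a smooth isotopy $h_r$ from $h_0=\id$ to $h_1=h$ which, on a fixed disc around the $j$-th labeled point, has the form $\zeta\mapsto e^{i\theta_j(r)}\zeta$ with $\theta_j(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the complement in $\Sigma$ of small open round discs $D_j$ about the labeled points.

(1) By the disc theorem~\cite[Chapter~8, Section~3]{Hir}, some standard diffeomorphism agrees with $h$ on the labeled points. Composing with its inverse, we may assume that $\Sigma'=\Sigma$ and that $h$ fixes every labeled point. By (S2) and (S1), $h$ is isotopic to a diffeomorphism supported in the interior of $S$.

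(2) Take the discs so small that $h$ is the identity near their closures. Let $\kappa_j(|\zeta|)$ be a cutoff function that equals $1$ near $\overline{D_j}$ and vanishes outside a slightly larger disc. For integers $m_j$, let $T_r$ be the map $\zeta\mapsto e^{2\pi i r m_j\kappa_j}\zeta$ on the larger discs, and the identity elsewhere. Then $T_0=\id$, and $T_1|_S$ is a product of powers of the boundary twists. By (S2), we can choose the $m_j$ so that $T_1|_S$ and $h|_S$ agree in $\mcg(S,\partial S)$. Follow the path $T_r$ by the isotopy from $T_1$ to $h$ that (S1) provides. (Boundary twists are undone in the same way in~\cite[Appendix~B]{Hen}.)
\end{proof}

\section{Circle-valued Hamiltonians and mapping tori}\label{sec:torus}

In this section, we show that every space is the mapping torus of an automorphism of a Seifert manifold with Euler number zero.

On a four-manifold, let $\omega$ be any two-form with $\iota_X\omega=-d\Phi$, and let $\alpha$ be a connection. Then
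\begin{equation}\label{eq:key}
\tfrac12\,\omega\wedge\omega=d\Phi\wedge\alpha\wedge\omega,
\qquad
d\alpha\wedge\omega=d\Phi\wedge\alpha\wedge d\alpha .
\end{equation}
Indeed, in each identity the two sides have top degree and have the same contraction with the nowhere vanishing field $X$. When $\omega$ is symplectic, we orient the level sets by $\alpha\wedge\omega$. By the first identity, this orientation depends only on $d\Phi$ and on the orientation of $M$.

\begin{lemma}\label{lem:torus}
Let $(M,\omega)$ be a space with circle-valued Hamiltonian $\Phi$, and let $Y=\Phi^{-1}(0)$.
\begin{enumerate}
\item There is an equivariant flow $\chi_t$ on $M$ with $\Phi\circ\chi_t=\Phi+t$.
\item $Y$ is a Seifert manifold, and $M$ is $\Phi$-$T$-diffeomorphic to $Y_\phi$ for some automorphism $\phi$ of $Y$.
\item $e(Y)=0$, and all the reduced spaces have the same area.
\end{enumerate}
\end{lemma}

\begin{proof}
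By Theorem~\ref{thm:mcduff}, $X$ has no zeros, so $\Phi$ is a submersion. By averaging, we find an invariant vector field $Z$ with $d\Phi(Z)=1$. Its flow proves (1).

Put $\phi=\chi_{-\tau}|_Y$. The map $(y,t)\mapsto\chi_t(y)$ descends to a $\Phi$-$T$-diffeomorphism $Y_\phi\to M$. In particular, the action on $Y$ is effective. By the definition of $P$, the map $\pi_1(M)\to\pi_1(\R/P)=P$ is onto. The homotopy exact sequence of the bundle $\Phi$ now shows that $Y$ is connected. This proves (2).

Part (3) is the Duistermaat--Heckman argument~\cite{DH}. The reduced space at $t$ has area $v(t)=\frac1{2\pi}\int_{\Phi^{-1}(t)}\alpha\wedge\omega$. All the level sets are isomorphic to $Y$, so the integral of $\alpha\wedge d\alpha$ over each of them is $4\pi^2e(Y)$. Stokes' theorem on $Y\times[0,t]$ and the second identity in~\eqref{eq:key} give
\[
v(t)-v(0)=2\pi\, e(Y)\,t .
\]
Taking $t=\tau$ gives $e(Y)=0$, and hence $v$ is constant.
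\end{proof}

\section{From Seifert manifolds to principal bundles}\label{sec:seifert}

In this section, we associate a principal bundle to each Seifert manifold, and we use it to describe isomorphisms of Seifert manifolds up to isotopy.

The map
\begin{equation}\label{eq:surgery}
V_{n,a}\setminus\{z=0\}\longrightarrow S^1\times(\C\setminus\{0\}),\qquad
[s,z]\longmapsto(s',\zeta)=\big(s\,(|z|/z)^a,\ z^n\big)
\end{equation}
is an equivariant diffeomorphism. Remove the non-free orbits from a Seifert manifold $Y$, and glue in copies of $S^1\times\{|\zeta|<1\}$ by~\eqref{eq:surgery}. The result is a principal circle bundle $E\to\Sigma$, trivialized near the labeled points. The procedure can be reversed: every principal circle bundle over a smooth labeled surface, trivialized near the labeled points, comes from a Seifert manifold with those labels.

\begin{lemma}\label{lem:euler}
We have $e(Y)=-\deg E-\sum_j a_j/n_j$.
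\end{lemma}

\begin{proof}
Choose a connection $\alpha$ on $Y$ that equals $d\arg s$ near the non-free orbits. There, \eqref{eq:surgery} gives $\alpha=d\arg s'+\frac{a_j}{n_j}\,d\arg\zeta$. Let $\kappa_j(|\zeta|)$ be a cutoff function in the $j$-th chart that equals $1$ near $\zeta=0$. Then
\[
\alpha_E=\alpha-\sum_j\frac{a_j}{n_j}\,\kappa_j\,d\arg\zeta
\]
extends to a connection on $E$. The integral of $d\kappa_j\wedge d\arg\zeta$ is $-2\pi$, so $-\deg E=\frac1{2\pi}\int_\Sigma d\alpha_E=e(Y)+\sum_j a_j/n_j$.
\end{proof}

An isomorphism $\psi:Y\to Y'$ induces a labeled homeomorphism $\bar\psi:\Sigma\to\Sigma'$. We call $\psi$ \textbf{standard} if near each non-free orbit it is given in the charts by $[s,z]\mapsto[s_0s,z]$, for a constant $s_0\in S^1$. Under~\eqref{eq:surgery}, this formula becomes $(s',\zeta)\mapsto(s_0s',\zeta)$. Hence standard isomorphisms $Y\to Y'$ correspond exactly to the bundle isomorphisms $E\to E'$ that have the latter form near the labeled points and respect the labels. We use the same letter for both.

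Call a smooth map $u:\Sigma\to S^1$ \textbf{admissible} if it is constant near each labeled point. It defines the \textbf{gauge transformation} $\hat u(y):=u([y])\cdot y$, which is standard. A map to $S^1$ has a logarithm on any disc, and cutting off this logarithm shows that every class in $H^1(\Sigma,\Z)$ has an admissible representative.

\begin{proposition}\label{prop:lift}
Let $Y$ and $Y'$ be Seifert manifolds with Euler number zero.
\begin{enumerate}
\item Every isomorphism $\psi:Y\to Y'$ is isotopic to a standard one.
\item Every labeled homeomorphism $h:\Sigma\to\Sigma'$ is isotopic to $\bar\psi$ for a standard isomorphism $\psi:Y\to Y'$.
\item If $\psi:Y\to Y$ is standard and $\bar\psi$ is trivial in $\mcg(\Sigma)$, then $\psi$ is isotopic to $\hat u$ for an admissible $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We follow the usual proof of the uniqueness of tubular neighborhoods. In the charts at a non-free orbit and at its image, $\psi$ is an equivariant embedding of a neighborhood of the zero section of the vector bundle $V_{n,a}\to S^1/\Z_n$, and it preserves the zero section. Let $m_r[s,z]=[s,rz]$. The family $m_r^{-1}\circ\psi\circ m_r$ extends smoothly to $r=0$, where it equals the linearization
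\[
[s,z]\mapsto[s_0s,Rz].
\]
Here $R\in GL_2^+(\R)$ commutes with the rotations in $\Z_n$. The group of such matrices is $GL_2^+(\R)$ if $n=2$ and $\C^\times$ if $n>2$. In both cases, we can join $R$ to the identity within this group.

We obtain a smooth path $g_r$ of equivariant embeddings, defined near the zero section and preserving it, from $g_0=\psi$ to $g_1[s,z]=[s_0s,z]$. Multiply the vector field $\dot g_r\circ g_r^{-1}$ by an invariant cutoff function that equals $1$ near the orbit. The resulting equivariant isotopy $\Theta_r$ of $Y'$ is supported in the chart, and $\Theta_1\circ\psi=g_1$ near the orbit. Do this at each non-free orbit.

(2) By Lemma~\ref{lem:surface}(1), we may assume that $h$ is standard. By Lemma~\ref{lem:euler}, the bundles $E$ and $E'$ have the same degree, so $h$ lifts to a smooth bundle isomorphism. Near the $j$-th labeled point, the lift is $(s',\zeta)\mapsto(e^{i\ell_j(\zeta)}s',\zeta)$ for a real function $\ell_j$. Choose a smooth function $\ell:\Sigma\to\R$ that agrees with each $\ell_j$ near the corresponding point, and multiply the lift by $e^{-i\ell}$. The result is standard.

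(3) Let $h_r$ be the isotopy from $\id$ to $\bar\psi$ given by Lemma~\ref{lem:surface}(2). Choose a connection on $Y$ that equals $d\arg s$ near the non-free orbits. Away from these orbits, lift the vector field that generates $h_r$ horizontally. Near the $j$-th orbit, the lift is the rotation field $\frac1{n_j}\theta_j'(r)\,\partial/\partial\arg z$, so it extends smoothly to $Y$.

Let $\psi_r$ be the resulting equivariant isotopy, with $\psi_0=\id$. Then $\bar\psi_1=\bar\psi$. Since $\theta_j(1)\in2\pi\Z$, the number $\mu=e^{i\theta_j(1)/n_j}$ lies in $\Z_{n_j}$. Near the $j$-th orbit we therefore have
\[
\psi_1[s,z]=[s,\mu z]=[\mu^{-a_j}s,z],
\]
and so $\psi_1$ is standard. Thus $\psi_1^{-1}\psi$ is a standard automorphism of $E$ that covers the identity, which means that it is $\hat u$ for an admissible $u$. The path $\psi_r^{-1}\psi$ joins $\psi$ to $\hat u$.
\end{proof}

Combining Lemma~\ref{lem:torus}, Proposition~\ref{prop:lift}(1) and (M2), we get the following.

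\begin{corollary}\label{cor:standard}
Every space, with any circle-valued Hamiltonian, is $\Phi$-$T$-diffeomorphic to some $Y_\phi$, where $e(Y)=0$ and $\phi$ is standard. \qed
\end{corollary}

\section{The fibration invariant}\label{sec:fibration}

In this section, we compute the Fintushel class of a mapping torus and classify the spaces up to $\Phi$-$T$-diffeomorphism. Note that $Y_\phi/S^1=\Sigma_f$, where $f=\bar\phi$.

\begin{lemma}\label{lem:class}
Let $e(Y)=0$, and let $\phi$ be a standard automorphism of $Y$. The Fintushel class $c(\phi)$ of $Y_\phi$ is well defined, and it is the Chern class of $E_\phi\to\Sigma_f$. It lies in $\mathcal H$, and for every admissible $u$,
\begin{equation}\label{eq:twist}
c(\phi\hat u)=c(\phi)+\delta[u].
\end{equation}
\end{lemma}

\begin{proof}
The bundle $E_\phi$ agrees with $Y_\phi$ over $\Sigma_f\setminus L$. Under~\eqref{eq:surgery}, the section $s'=1$ over a small circle is the loop
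\[
\theta\mapsto[e^{ia\theta/n},\varepsilon e^{i\theta/n}],\qquad 0\le\theta\le2\pi .
\]
This loop is homologous to $a$ times the non-free orbit, so it is distinguished. The other homotopy classes of sections differ from it by non-zero multiples of a free orbit, so they are not distinguished. Hence $E_\phi$ is an extension of the required kind.

The quotient of two such extensions is a circle bundle with a section over $\Sigma_f\setminus L$. Its relative Chern class in $H^2(\Sigma_f,\Sigma_f\setminus L;\Z)$ vanishes on each disc $\Delta$, and so it is zero by the Thom isomorphism. Thus all the extensions have the same Chern class.

By Lemma~\ref{lem:euler}, $p(c(\phi))=\deg E=b$. Finally, comparing the gluing maps gives $E_{\phi\hat u}\cong E_\phi\otimes Q_u$, with $Q_u$ as in~\eqref{eq:clutch}. This proves~\eqref{eq:twist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariants}]
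By Lemma~\ref{lem:torus}, the genus, labels and area of the reduced space do not depend on the level, and $M/S^1$ is a mapping torus. If there is a fibered homeomorphism $\Sigma_f\to\Sigma_{f'}$, then $[f']=[F_0][f][F_0]^{-1}$ by~\eqref{eq:path}. So the monodromy invariant is well defined. The claims on the Fintushel class and on $\sum_j a_j/n_j$ follow from Corollary~\ref{cor:standard} and Lemmas~\ref{lem:euler} and~\ref{lem:class}. Lastly, $\chi_t$ is a $\Phi$-$T$-diffeomorphism from $(M,\Phi+t)$ to $(M,\Phi)$, so the choice of $\Phi$ does not matter.
\end{proof}

The next lemma is the reason that we never have to smooth a family of homeomorphisms.

\begin{lemma}\label{lem:carrier}
Let $F:\Sigma_f\to\Sigma_f$ be a fibered homeomorphism whose restriction $F_0$ to the fiber over $0$ is trivial in $\mcg(\Sigma)$. Then $F^*A=A$ for every $A\in\mathcal H$.
\end{lemma}

\begin{proof}
Let $K$ be the union of $L$ and the fiber over $0$. For each labeled point $x$, the path $F_t(x)$ starts at $x$ and stays in a finite set. Hence $F$ fixes $L$ pointwise. An isotopy from $F_0$ to the identity also fixes the labeled points, so it extends to a homotopy from $F|_K$ to the inclusion of $K$. It follows that $F_*$ fixes the image of $H_1(K,\Z)$ in $H_1(\Sigma_f,\Z)$.

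As $F$ preserves the orientation, it is enough to show that the Poincar\'e dual of $A$ lies in this image. We use the exact sequence
\[
H_1(\Sigma,\Z)\longrightarrow H_1(\Sigma_f,\Z)\longrightarrow\Z,
\]
in which the second map is the intersection number with a fiber. If there are no labeled points, then $p(A)=b=0$, so the dual of $A$ comes from the fiber. If there is a labeled point $x$, close up the arc $\{x\}\times[0,\tau]\subset L$ by a path in the fiber over $0$. This gives a loop in $K$ with intersection number $\pm1$, so $H_1(K,\Z)\to H_1(\Sigma_f,\Z)$ is onto.
\end{proof}

\begin{proposition}\label{prop:fibration}
Let $M$ and $M'$ be spaces with the same group of periods, and with circle-valued Hamiltonians $\Phi$ and $\Phi'$. If a fibered homeomorphism $F:M/S^1\to M'/S^1$ satisfies $F^*c'=c$, then $(M,\Phi)$ and $(M',\Phi')$ are $\Phi$-$T$-diffeomorphic.
\end{proposition}

\begin{proof}
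By Corollary~\ref{cor:standard}, we may take $M=Y_\phi$ and $M'=Y'_{\phi'}$, with $\phi$ and $\phi'$ standard. Put $f=\bar\phi$. We will twice replace $M'$ by a $\Phi$-$T$-diffeomorphic mapping torus, carrying $F$ and $c'$ along.

By Proposition~\ref{prop:lift}(2), $F_0$ is isotopic to $\bar\psi$ for a standard $\psi:Y\to Y'$. Use (M1) to replace $\phi'$ by $\psi^{-1}\phi'\psi$. Now $Y'=Y$, and $F_0$ is trivial in $\mcg(\Sigma)$.

By~\eqref{eq:path}, $\phi$ and $\phi'$ induce the same mapping class of $\Sigma$. By Proposition~\ref{prop:lift}(3), $\phi^{-1}\phi'$ is isotopic to some $\hat u$. Use (M2) to replace $\phi'$ by $\phi\hat u$. This does not change $F_0$.

Both quotients are now equal to $\Sigma_f$. Lemmas~\ref{lem:carrier} and~\ref{lem:class} give
\[
c(\phi)=F^*c(\phi\hat u)=c(\phi\hat u)=c(\phi)+\delta[u].
\]
Thus $\delta[u]=0$. By~\eqref{eq:wang}, there is an admissible $v$ such that $u$ is homotopic to $w:=(v\circ f)/v$. Write $u=e^{i\ell}w$, where $\ell:\Sigma\to\R$ is smooth and constant near each labeled point. The admissible maps $e^{ir\ell}w$, for $r\in[0,1]$, give an isotopy between $\phi\hat u$ and
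\[
\phi\hat w=\hat v\,\phi\,\hat v^{-1}.
\]
By (M2) and (M1), $Y_{\phi\hat u}$ is $\Phi$-$T$-diffeomorphic to $Y_\phi$.
\end{proof}

\section{Construction of spaces}\label{sec:construction}

In this section, we first construct the manifold and the action, and then the symplectic forms.

\begin{lemma}\label{lem:realize}
Let $\Sigma$, $f$ and $A$ be as in Theorem~\ref{thm:existence}. There are a Seifert manifold $Y$ with $e(Y)=0$, a standard automorphism $\phi$ of $Y$, and a fibered homeomorphism $Y_\phi/S^1\to\Sigma_f$ that pulls $A$ back to $c(\phi)$.
\end{lemma}

\begin{proof}
Give $\Sigma$ a smooth structure and coordinates at the labeled points. Let $E\to\Sigma$ be the principal circle bundle of degree $b$, trivialized near these points, and let $Y$ be the corresponding Seifert manifold. By Lemma~\ref{lem:euler}, $e(Y)=0$.

By Proposition~\ref{prop:lift}(2), $f$ is isotopic to $\bar\psi$ for a standard automorphism $\psi$. Transporting $A$ by (M2), we may assume that $f=\bar\psi$. Both $A$ and $c(\psi)$ lie in $\mathcal H$, so by~\eqref{eq:wang} we have $A-c(\psi)=\delta[u]$ for an admissible $u$. By~\eqref{eq:twist}, we can take $\phi=\psi\hat u$.
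\end{proof}

\begin{lemma}\label{lem:forms}
Let $\phi$ be an automorphism of a Seifert manifold $Y$ with $e(Y)=0$, and let $\cDH>0$. Then $Y_\phi$ has an invariant symplectic form $\omega$ that induces its orientation, satisfies $\iota_X\omega=-dt$, and has group of periods $\tau\Z$ and Duistermaat--Heckman constant $\cDH$. For every $B\in H^1(\Sigma,\R)$, there is another such form $\omega'$ with $[\omega'-\omega]_{\red}=\delta(B)$.
\end{lemma}

\begin{proof}
Since $e(Y)=0$, there is a closed connection $\alpha$ on $Y$. Let $\nu$ be an invariant positive volume form on $Y$ of total volume $2\pi\cDH$, and put $\sigma=\iota_X\nu$. Then $\sigma$ is closed and basic, $\alpha\wedge\sigma=\nu$, and $\alpha\wedge\phi^*\sigma=\phi^*\nu$. In particular, $\int_\Sigma\sigma=\int_\Sigma\phi^*\sigma=\cDH$. By~\eqref{eq:exact}, there is a basic one-form $\lambda$ with
\[
d\lambda=\phi^*\sigma-\sigma .
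\]
Choose a smooth function $\rho:[0,\tau]\to[0,1]$ that equals $1$ near $0$ and $0$ near $\tau$. On $Y\times[0,\tau]$, define
\begin{equation}\label{eq:form}
\omega_\lambda:=\sigma+d\big(\rho(t)\lambda\big)+dt\wedge\big((1-\rho(t))\,\alpha+\rho(t)\,\phi^*\alpha\big).
\end{equation}
This form equals $\sigma+dt\wedge\alpha$ near $t=\tau$ and $\phi^*\sigma+dt\wedge\phi^*\alpha$ near $t=0$. Hence it defines a smooth invariant form on $Y_\phi$. It is closed because $d\alpha=0$, and it satisfies $\iota_X\omega_\lambda=-dt$. Its restriction to a level set is $(1-\rho)\sigma+\rho\,\phi^*\sigma$, so every reduced space has area $\cDH$. By~\eqref{eq:key},
\[
\tfrac12\,\omega_\lambda\wedge\omega_\lambda=dt\wedge\big((1-\rho)\,\nu+\rho\,\phi^*\nu\big)>0 .
\]
Since $Y$ is connected, the group of periods of $dt$ is exactly $\tau\Z$. So we can take $\omega=\omega_\lambda$.

We are free to add any closed basic one-form $\beta$ to $\lambda$, and
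\[
\omega_{\lambda+\beta}-\omega_\lambda=d\rho\wedge\beta .
\]
Up to sign, $[\beta]\mapsto[d\rho\wedge\beta]$ is the usual formula for the Mayer--Vietoris connecting map $\delta$ in terms of forms. We therefore take $\omega'=\omega_{\lambda+\beta}$, where $\beta$ represents $B$ or $-B$, according to this sign.
\end{proof}

\section{The de Rham invariant}\label{sec:derham}

In this section, we pass from $\Phi$-$T$-diffeomorphisms to equivariant symplectomorphisms. This completes the proofs of the main theorems.

\begin{lemma}\label{lem:moser}
Let $\Psi:(M,\Phi)\to(M',\Phi')$ be a $\Phi$-$T$-diffeomorphism between spaces, with $[\Psi^*\omega'-\omega]_{\red}=0$. Then $\Psi$ is isotopic, through $\Phi$-$T$-diffeomorphisms, to a symplectomorphism.
\end{lemma}

\begin{proof}
Write $\Psi^*\omega'-\omega=d\xi$ with $\xi$ basic, and put $\omega_r=\omega+r\,d\xi$ for $r\in[0,1]$. Then $\iota_X\omega_r=-d\Phi$. By~\eqref{eq:key}, the form $\omega_r\wedge\omega_r$ is an affine function of $r$. It is positive for $r=0$ and $r=1$, so every $\omega_r$ is symplectic.

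Define the invariant vector field $W_r$ by $\iota_{W_r}\omega_r=-\xi$. We have $d\Phi(W_r)=\omega_r(W_r,X)=-\xi(X)=0$, so its flow $\Theta_r$ consists of $\Phi$-$T$-diffeomorphisms. Moreover,
\[
\frac{d}{dr}\,\Theta_r^*\omega_r=\Theta_r^*(d\iota_{W_r}\omega_r+d\xi)=0 .
\]
Hence $(\Psi\circ\Theta_1)^*\omega'=\omega$.
\end{proof}

The proof of the classification also yields a normal form.

\begin{corollary}
Every space is equivariantly symplectomorphic to a mapping torus $Y_\phi$ with a form as in~\eqref{eq:form}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:torus}, we may write the space as $(Y_\phi,\omega)$ with $\Phi=t$. Choose $\omega_\lambda$ with the same Duistermaat--Heckman constant. By~\eqref{eq:exact}, the class $[\omega-\omega_\lambda]_{\red}$ lies in $\ker p=\image\delta$. After adding a suitable closed basic form to $\lambda$, this class vanishes, and Lemma~\ref{lem:moser} applies.
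\end{proof}

\appendix

\section{An example}\label{app:example}

In this appendix, we show that the relative de Rham invariant can change when a constant is added to $\Phi$. The example is not used in the proofs.

Let $Y=S^1\times(\R/\Z)^2$, with the circle acting on the first factor, and let $\phi=\hat u$ for $u(x,y)=e^{2\pi ix}$. Then $M=Y_\phi$ is the Kodaira--Thurston manifold. Equip it with a form $\omega$ from Lemma~\ref{lem:forms}, and let $\Phi$ be the projection to $\R/P$. The map $\phi$ adds an orbit to the homology class of the $x$-circle. Hence the orbits are null-homologous in $M$.

Suppose that $\Psi:M\to M$ is an equivariant symplectomorphism with $\Phi\circ\Psi=\Phi+t_0$. Choose an orbit $\mathcal O$, a two-chain $S$ with $\partial S=\mathcal O$, and a path $\gamma$ from a point of $\mathcal O$ to its image. The orbits through $\gamma$ sweep out a cylinder $C$ with $\partial C=\Psi(\mathcal O)-\mathcal O$. So $S+C-\Psi(S)$ is an integral cycle, and its symplectic area is
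\[
\int_C\omega=\pm2\pi\int_\gamma d\Phi\ \in\ \pm2\pi(t_0+P).
\]
The areas of integral cycles form a countable set, so only countably many values of $t_0$ occur. By Lemma~\ref{lem:moser}, for every other $t_0$ the space $(M,\omega)$ does not have the same de Rham invariant as itself relative to $\Phi+t_0$ and $\Phi$.

The effect of the constant can be computed for any space. For the vector field $Z$ in the proof of Lemma~\ref{lem:torus}, the form $\alpha=\iota_Z\omega$ is a connection, and $\frac{d}{dt}\chi_t^*\omega=d\chi_t^*\alpha$. Since $\chi_t^*\alpha-\alpha$ is basic,
\[
[\chi_t^*\omega-\omega]_{\red}=t\,[d\alpha]_{\red}.
\]
Thus $\chi_t^*\omega-\omega$ is always exact, but it need not have a basic primitive. When $[d\alpha]_{\red}=0$, Lemma~\ref{lem:moser} shows that every translation of $\Phi$ is induced by an equivariant symplectomorphism, and then the two versions of the de Rham invariant coincide.

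\end{document}
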